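\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\F{{\mathbb F}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}

\begin{document}

\title{Fermat quotients without\\ the large sieve for square moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q_p(n)$ be the Fermat quotient of $n$ modulo a prime $p$. Shparlinski
estimated the moments, over $p$, of short exponential sums with $q_p(n)$ by
means of the Baier--Zhao large sieve for square moduli. We give a short,
self-contained proof, based on summing geometric progressions and on the
Cauchy inequality. It also removes one term from the estimate, and so gives
unconditionally the bound that the original method yields under a conjecture
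of Zhao. By a separate argument we show that the first $N\le p$ Fermat
quotients take $Np^{o(1)}$ distinct values, and that $q_p(n)$ is a primitive
root modulo $p$ for some $n\le p^{1/2+o(1)}$.
\end{abstract}

\section{Introduction}

\subsection{Previous results}

Let $p$ be a prime. The {\it Fermat quotient\/} $q_p(u)$ of an integer $u$ not
divisible by $p$ is the least nonnegative residue of $(u^{p-1}-1)/p$ modulo $p$.
Write $\e_r(z)=\exp(2\pi i z/r)$ and
$$
S_p(a;N)=\sum_{\substack{1\le n\le N\\ p\nmid n}}\e_p(aq_p(n)).
$$
Heath-Brown~\cite{HB} observed that these are sums of multiplicative characters
modulo $p^2$. For $p\nmid a$, the Burgess bound therefore gives cancellation
once $N\ge p^{1/2+\eps}$.

Shparlinski~\cite{Shp} reached much shorter sums by averaging over $p$. His
main result~\cite[Theorem~8]{Shp} states that for a fixed integer $\nu\ge1$,
for $N\le P^2$ and for arbitrary integers $N_p\in(N,2N]$,
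\begin{equation}\label{eq:Shp}
\begin{split}
\sum_{P<p\le 2P}&\max_{p\nmid a}|S_p(a;N_p)|^{2\nu}\\
&\le\left(P^3+N^\nu+\min\{N^\nu P^{1/2},N^{\nu/2}P^2\}\right)N^\nu P^{o(1)}.
\end{split}
\end{equation}
The proof adapts a method of Garaev~\cite{Gar}. The sums are completed, Gauss
sums convert the multiplicative characters into additive ones, and the large
sieve for square moduli of Baier and Zhao~\cite{BZ} is applied. This last result
carries nearly all of the difficulty, and it is the source of the minimum
in~\eqref{eq:Shp}. As pointed out in~\cite[Section~4]{Shp}, a conjecture of
Zhao~\cite{Zhao} would remove the minimum. That conjecture is open; see~\cite{Bai}
for a recent account.

The zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions announced
in~\cite{OAI} offers another route to~\eqref{eq:Shp}, through the individual
bound $|S_p(a;N)|\le N^{7/8}(Np)^{o(1)}$. This input is far deeper still, and we
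make no use of it.

The paper~\cite{Shp} also treats the image size
$$
I_p(N)=\#\{q_p(n)\ :\ 1\le n\le N,\ p\nmid n\}
$$
for $N<p$. Following Ostafe and Shparlinski~\cite{OS}, it shows that
\begin{equation}\label{eq:old image}
I_p(N)\ge(1+o(1))\frac{N^2}{p(\log N)^2},
\end{equation}
see also~\cite[Lemma~1]{CW}. Using a theorem of Bourgain, Konyagin and
Shparlinski~\cite{BKS}, it shows that $I_p(N)\ge p^{\delta}$ for $N>p^\eps$,
where $\delta>0$ depends on $\eps$. The two bounds lead to an integer
$n\le p^{3/4+o(1)}$ for which $q_p(n)$ is a primitive root modulo $p$.

\subsection{Our results}

We prove~\eqref{eq:Shp}, with the minimum deleted, by a direct argument.
The point is that the left side involves only one character for each prime,
whereas the large sieve controls all the primitive characters modulo $p^2$ at
once. There are $O(P/\log P)$ chosen characters. The correlation of any two of
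them splits into geometric progressions and is $O(P^2\log P)$. The product of
these two quantities is the term $P^3$, and the diagonal gives the term $N^\nu$.

The whole proof consists of Lemmas~\ref{lem:corr} and~\ref{lem:mean} and
Theorem~\ref{thm:main}. The only arithmetic estimates it quotes are the divisor
bound and Chebyshev's bound for the number of primes.

The devices we use are classical. Lemma~\ref{lem:corr} is a case of the
P\'olya--Vinogradov inequality, which here can be proved without Gauss sums.
Lemma~\ref{lem:mean} is the duality argument of Hal\'asz, Montgomery, Bombieri
and Elliott, see~\cite[Lemma~1.5]{Mon} and~\cite{Ell}. The closest statement we
know is that of Schlage-Puchta~\cite[Theorem~3]{SP}, which concerns sums over
primes and a set of characters to varying moduli. The varying lengths $N_p$ are
handled by the Rademacher--Menshov binary splitting, applied to character sums
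by Montgomery and Vaughan~\cite{MV}. Our contribution is the observation that
these tools suffice for~\eqref{eq:Shp} and in fact improve it.

Independently of this, we revisit the other results of~\cite{Shp}. Applying the
counting argument of~\cite{OS} to products of several primes gives
$I_p(N)=Np^{o(1)}$ for all $N\le p$, with no appeal to~\cite{BKS}. As a
consequence, the exponent $3/4$ for primitive roots drops to $1/2$.

\subsection{Notation}

The letters $p$ and $\ell$ are reserved for primes, and $z\sim Z$ stands for
$Z<z\le2Z$. Each of $U=O(V)$, $U\ll V$ and $V\gg U$ means that $|U|\le cV$, where
$c$ may depend on the fixed parameters $\nu$, $s$, $\eps$ and $\delta$. We write
$\|x\|$ for the distance from $x$ to the nearest integer, $\tau(n)$ for the
number of divisors of $n$, and $\pi(x)$ for the number of primes up to $x$. We
use the standard bounds $\tau(n)\ll n^\eps$ and
$x/\log x\ll\pi(x)\ll x/\log x$ for $x\ge2$. Statements of~\cite{Shp} are
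numbered as in the arXiv version.

\section{Preparations}

\subsection{Characters attached to Fermat quotients}

For integers $u,v,t$ with $p\nmid uv$ we have the classical congruences
\begin{align}
q_p(uv)&\equiv q_p(u)+q_p(v)\pmod p,\label{eq:log}\\
q_p(u+tp)&\equiv q_p(u)-tu^{-1}\pmod p.\label{eq:shift}
\end{align}
The first comes from multiplying $u^{p-1}\equiv1+pq_p(u)\pmod{p^2}$ by the same
congruence for $v$. The second comes from the binomial expansion
$(u+tp)^{p-1}\equiv u^{p-1}-tpu^{p-2}\pmod{p^2}$.

Put $\chi_{p,a}(n)=\e_p(aq_p(n))$ if $p\nmid n$, and $\chi_{p,a}(n)=0$ otherwise.
By~\eqref{eq:log} this function is completely multiplicative, and
$S_p(a;N)=\sum_{n\le N}\chi_{p,a}(n)$.

\begin{lemma}\label{lem:corr}
Let $p\ne\ell$, $p\nmid a$ and $\ell\nmid b$. For every integer $K\ge1$,
$$
\sum_{k=1}^K\chi_{p,a}(k)\overline{\chi_{\ell,b}(k)}\ll p\ell\log(p\ell).
$$
\end{lemma}

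\begin{proof}
Put $\psi=\chi_{p,a}\overline{\chi_{\ell,b}}$, $r=p\ell$ and $c=bp^2-a\ell^2$,
so that $\gcd(c,r)=1$. Only the integers $k$ coprime to $r$ contribute. Write
them as $k=n+jr$ with $1\le n\le r$, and let $\bar n$ be the inverse of $n$
modulo $r$. By~\eqref{eq:shift},
$$
\psi(n+jr)=\psi(n)\,\e_p(-aj\ell\bar n)\,\e_\ell(bjp\bar n)
=\psi(n)\,\e_r(jc\bar n).
$$
For each $n$, the sum over $j$ is thus a geometric progression, of absolute
value at most $1/(2\|c\bar n/r\|)$. The residues $c\bar n$ modulo $r$ are nonzero
and distinct, so the total is at most $\sum_{1\le h\le r/2}r/h\ll r\log r$.
\end{proof}

\subsection{Mean values with one character for each prime}

\begin{lemma}\label{lem:mean}
Let $P\ge2$. For each $p\sim P$ choose an integer $a_p$ with $p\nmid a_p$, and
put $\chi_p=\chi_{p,a_p}$. Then for any complex numbers
$\alpha_1,\ldots,\alpha_K$,
$$
\sum_{p\sim P}\left|\sum_{k=1}^K\alpha_k\chi_p(k)\right|^2
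\ll(P^3+K)\sum_{k=1}^K|\alpha_k|^2.
$$
\end{lemma}

\begin{proof}
Put $T_p=\sum_k\alpha_k\chi_p(k)$, $W=\sum_p|T_p|^2$ and
$A=\sum_k|\alpha_k|^2$. Since
$W=\sum_k\alpha_k\sum_p\overline{T_p}\chi_p(k)$, the Cauchy inequality gives
$$
W^2\le A\sum_{k=1}^K\left|\sum_{p\sim P}\overline{T_p}\chi_p(k)\right|^2
=A\sum_{p,\ell\sim P}\overline{T_p}T_\ell
\sum_{k=1}^K\chi_p(k)\overline{\chi_\ell(k)}.
$$
The terms with $p=\ell$ contribute at most $AKW$. By Lemma~\ref{lem:corr} and
the Cauchy inequality, the others contribute
$$
\ll AP^2\log P\left(\sum_{p\sim P}|T_p|\right)^2
\le AP^2(\log P)\,\pi(2P)\,W\ll AP^3W.
$$
Hence $W^2\ll(P^3+K)AW$, as required.
\end{proof}

\subsection{Products of primes with equal Fermat quotients}

The next lemma is not needed for the exponential sums. Its case $s=1$ is the
argument of~\cite[Theorem~13]{OS}. The use of the H\"older inequality to absorb
solutions with a repeated variable is a familiar step from mean value estimates
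in the circle method.

\begin{lemma}\label{lem:energy}
Fix an integer $s\ge1$, and let $\cL$ be a set of primes less than $p^{1/s}$.
Let $E_j$ be the number of solutions of
$$
q_p(\ell_1\cdots\ell_j)=q_p(\ell_{j+1}\cdots\ell_{2j}),
\qquad \ell_1,\ldots,\ell_{2j}\in\cL,
$$
with $E_0=1$. Then $E_j\ll p^{j/s}$ for $0\le j\le s$.
\end{lemma}

\begin{proof}
By~\eqref{eq:log} and orthogonality,
$$
E_j=\frac1p\sum_{a=0}^{p-1}\left|\sum_{\ell\in\cL}\e_p(aq_p(\ell))\right|^{2j}.
$$
The H\"older inequality gives $E_j\le E_s^{j/s}$, so it suffices to show that
$E_s\ll p$.

Consider first the solutions in which $u=\ell_1\cdots\ell_s$ and
$v=\ell_{s+1}\cdots\ell_{2s}$ are coprime. The class $w\equiv u/v\pmod{p^2}$
satisfies $q_p(w)=0$, and by~\eqref{eq:shift} there are exactly $p-1$ such
classes. Each of them arises from at most one coprime pair $(u,v)$, because
$uv'\equiv u'v\pmod{p^2}$ with $1\le u,v,u',v'<p$ forces $uv'=u'v$. So there are
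at most $(s!)^2p$ solutions of this kind.

In any other solution some prime occurs on both sides, and by~\eqref{eq:log} it
can be cancelled. Therefore
\begin{equation}\label{eq:rec}
E_s\le(s!)^2p+s^2\,\#\cL\,E_{s-1}\ll p+p^{1/s}E_s^{1-1/s}.
\end{equation}
Whichever of the last two terms is larger, we obtain $E_s\ll p$.
\end{proof}

\section{Main Results}

\subsection{Exponential sums on average}

\begin{theorem}\label{thm:main}
Fix an integer $\nu\ge1$ and a real $\eps>0$. For all $P\ge2$ and $N\ge1$,
$$
\sum_{p\sim P}\ \max_{p\nmid a}\ \max_{1\le L\le2N}|S_p(a;L)|^{2\nu}
\ll(P^3+N^\nu)N^{\nu+\eps}.
$$
\end{theorem}

\begin{proof}
For each $p$, let the maximum be attained at the integers $a_p$ and $L_p$, and
put $\chi_p=\chi_{p,a_p}$. Let $M=2^J$ be the power of two with $2N<M\le4N$.

For a set $\cI\subseteq\{1,\ldots,M\}$, let $\rho(k)$ count the representations
$k=n_1\cdots n_\nu$ with $n_1,\ldots,n_\nu\in\cI$. By multiplicativity,
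$$
\left(\sum_{n\in\cI}\chi_p(n)\right)^\nu=\sum_{k\le M^\nu}\rho(k)\chi_p(k).
$$
Here $\rho(k)\le\tau(k)^\nu\ll M^{\eps/2}$ and
$\sum_k\rho(k)=(\#\cI)^\nu\le M^{\nu-1}\#\cI$. Thus Lemma~\ref{lem:mean} yields
\begin{equation}\label{eq:block}
\sum_{p\sim P}\left|\sum_{n\in\cI}\chi_p(n)\right|^{2\nu}
\ll(P^3+M^\nu)M^{\nu-1+\eps/2}\,\#\cI.
\end{equation}

For each $j=0,\ldots,J-1$, cut $\{1,\ldots,M\}$ into consecutive blocks of
length $2^j$. Let $\cD$ be the family of all these blocks, so that
$\sum_{\cI\in\cD}\#\cI=JM$. The binary expansion of $L_p<M$, read from the
leading digit, splits $\{1,\ldots,L_p\}$ into at most $J$ members of $\cD$. By
the H\"older inequality,
$$
|S_p(a_p;L_p)|^{2\nu}\le J^{2\nu-1}
\sum_{\cI\in\cD}\left|\sum_{n\in\cI}\chi_p(n)\right|^{2\nu}.
$$
Summing over $p$ and applying~\eqref{eq:block} to each block, we get
$$
\sum_{p\sim P}|S_p(a_p;L_p)|^{2\nu}\ll J^{2\nu}(P^3+M^\nu)M^{\nu+\eps/2}.
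$$
Since $J^{2\nu}\ll M^{\eps/2}$ and $M\le4N$, this proves the theorem.
\end{proof}

If $N\le P^2$ then $N^\eps\le P^{2\eps}$, and $\eps$ is arbitrary. So for any
integers $N_p\sim N$ we have
\begin{equation}\label{eq:new}
\sum_{p\sim P}\max_{p\nmid a}|S_p(a;N_p)|^{2\nu}\le(P^3+N^\nu)N^\nu P^{o(1)}.
\end{equation}
This contains~\eqref{eq:Shp} in its full range, and improves it by a factor
$P^{1/2}$ when $N^\nu=P^3$. For example, the exceptional set
in~\cite[Corollary~9]{Shp}, of size $O(P^{1/2+\delta})$, now has size
$O(P^\delta)$.

\begin{cor}
Given $\eps,\delta>0$, there is $\kappa>0$ with the following property. If
$P^\eps\le N\le P^2$ and $N_p\sim N$, then all but $O(P^\delta)$ primes
$p\sim P$ satisfy
$$
\max_{p\nmid a}|S_p(a;N_p)|\le N_pp^{-\kappa}.
$$
\end{cor}

\begin{proof}
Take $\nu=\lceil3/\eps\rceil$ and $\kappa=\delta/(3\nu)$. Then $N^\nu\ge P^3$,
and by~\eqref{eq:new} the inequality fails for at most
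$P^{2\nu\kappa+o(1)}\ll P^\delta$ primes.
\end{proof}

\begin{cor}
Fix $\eps>0$. If $N\le P^2$ and $N_p\sim N$, then all but $O(P^{1-\eps})$ primes
$p\sim P$ satisfy
$$
\max_{p\nmid a}|S_p(a;N_p)|\le\left(N^{1/2}p^{1/3}+Np^{-1/6}\right)p^\eps.
$$
\end{cor}

\begin{proof}
Take $\nu=3$. Each exceptional prime contributes
$\gg(P^3+N^3)N^3P^{-1+6\eps}$ to the left side of~\eqref{eq:new}.
\end{proof}

For $N\ge P^{5/6}$ the last bound is $O(Np^{-1/12+\eps})$, which
recovers~\cite[Corollary~10]{Shp}.

\subsection{Image size}

\begin{theorem}\label{thm:image}
Fix $\eps>0$. For every prime $p$ and $1\le N\le p$, we have
$I_p(N)\gg Np^{-\eps}$.
\end{theorem}

\begin{proof}
We may assume that $p$ is large. Put $s=\lceil2/\eps\rceil$, and let $\cL$
consist of all primes less than $p^{1/s}$, so that $\#\cL\gg p^{1/s}/\log p$.
Choose $j\in\{0,\ldots,s\}$ with $p^{j/s}\le N<p^{(j+1)/s}$. A product of $j$
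elements of $\cL$ is coprime to $p$ and at most $N$. By the Cauchy inequality
and Lemma~\ref{lem:energy},
$$
I_p(N)\ge\frac{(\#\cL)^{2j}}{E_j}\gg\frac{p^{j/s}}{(\log p)^{2s}}
\gg Np^{-\eps}.\qedhere
$$
\end{proof}

The bound~\eqref{eq:old image} is the case $j=s=1$ of this argument, with $\cL$
the set of primes up to $N<p$, since~\eqref{eq:rec} then gives
$E_1\le p+\pi(N)$.

\subsection{Small primitive roots}

The deduction below is that of~\cite[Theorem~13]{Shp}, with
Theorem~\ref{thm:image} as the new input. It uses Karatsuba's estimate for
double character sums~\cite[Chapter~VIII, Problem~9]{Kar}, whose derivation we
include. We quote the Weil bound~\cite[Theorem~5.41]{LN}: if $\eta$ is a
multiplicative character of $\F_p$ of order $d>1$, and a monic polynomial
$f\in\F_p[X]$ has $m$ distinct roots in its splitting field and is not a $d$th
power, then
$$
\left|\sum_{x\in\F_p}\eta(f(x))\right|\le(m-1)p^{1/2}.
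$$
All characters, including the principal one, are taken to vanish at $0$.

\begin{theorem}
For each prime $p$, some $q_p(n)$ with $1\le n\le p^{1/2+o(1)}$ is a primitive
root modulo $p$.
\end{theorem}

\begin{proof}
By~\eqref{eq:shift} every residue is a value of $q_p$, so we may assume that $p$
is large. Fix $0<\eps<1/2$ and put $\nu=\lceil1/\eps\rceil$. Let
$\cA,\cB\subseteq\F_p$ be the sets of values of $q_p$ on $[1,p^{1/2+\eps}]$ and
on $[1,p^\eps]$, and let $A$ and $B$ be their sizes. Theorem~\ref{thm:image}
gives $A\gg p^{1/2+\eps/2}$ and $B\gg p^{\eps/2}$, whence $B^\nu\gg p^{1/2}$.

Let $\eta$ have order $d>1$. For $b_1,\ldots,b_{2\nu}\in\cB$, the polynomial
$$
\prod_{i=1}^\nu(X+b_i)(X+b_{\nu+i})^{d-1}
$$
is not a $d$th power if some value occurs exactly once among the $b_i$. This is
so for all but $O(B^\nu)$ tuples. The H\"older inequality and the Weil bound now
give
\begin{align*}
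\left|\sum_{a\in\cA}\sum_{b\in\cB}\eta(a+b)\right|^{2\nu}
&\le A^{2\nu-1}\sum_{x\in\F_p}\left|\sum_{b\in\cB}\eta(x+b)\right|^{2\nu}\\
&\ll A^{2\nu-1}\left(B^{2\nu}p^{1/2}+B^\nu p\right)\ll(AB)^{2\nu}p^{-\eps/2}.
\end{align*}

With $\mu$ and $\varphi$ the M\"obius and Euler functions, the indicator
function of the primitive roots is
$$
\frac{\varphi(p-1)}{p-1}\sum_{d\mid p-1}\frac{\mu(d)}{\varphi(d)}
\sum_{\operatorname{ord}\eta=d}\eta(x),
$$
see~\cite[Exercise~5.14]{LN}. There are $\varphi(d)$ characters of order $d$,
and at most $B$ pairs $(a,b)\in\cA\times\cB$ with $a+b=0$. So the number of
pairs for which $a+b$ is a primitive root is
$$
\frac{\varphi(p-1)}{p-1}\,AB
\left(1+O\left(A^{-1}+\tau(p-1)p^{-\eps/(4\nu)}\right)\right)>0.
$$
By~\eqref{eq:log}, each such $a+b$ equals $q_p(n)$ for some
$n\le p^{1/2+2\eps}$. As $\eps$ can be taken as small as we please, the proof is
complete.
\end{proof}

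\section{Comments}

Theorem~\ref{thm:main} holds, with the same proof, when the maximum over $a$ is
replaced by a maximum over all primitive characters $\chi$ modulo $p^2$. Indeed,
$t\mapsto\chi(1+tp)$ is then a nontrivial additive character modulo $p$, so
there is an integer $a$ with $p\nmid a$ such that
$$
\chi(u+tp)=\chi(u)\,\e_p(-atu^{-1})\qquad(p\nmid u).
$$
This is the only property that Lemma~\ref{lem:corr} needs. Hence the extension
of~\eqref{eq:Shp} to primitive characters in~\cite[Section~4]{Shp} also holds
without the minimum.

For nonprincipal characters modulo $p^s$, with $s$ fixed, the
P\'olya--Vinogradov inequality bounds the correlations by $O(P^s\log P)$. Using
this in place of Lemma~\ref{lem:corr} gives Theorem~\ref{thm:main} with
$P^{s+1}$ in place of $P^3$.

Finally, Lemma~\ref{lem:mean} has the shape predicted by Zhao's conjecture, but
it concerns a single character for each modulus. It does not improve the large
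sieve for square moduli itself.

\end{document}
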